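\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{The second eigenvalue of Cayley graphs of symmetric groups with generators of small support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $T$ be an inverse-closed generating set of $S_n$ or $A_n$. As an extension of Aldous' spectral gap theorem, Kozma and Puder conjectured that the spectral gap of the Cayley graph of $T$ is determined, up to a constant factor, by the signed and unsigned actions of $T$ on $k$-tuples, for a fixed $k$. For every $\eta>0$, we prove this with $k=2$ for all sets $T$ whose elements move at most $n^{1-\eta}$ points, with a constant depending only on $\eta$ (see Theorem \ref{main}). The set $T$ is otherwise arbitrary and may carry arbitrary weights. If its elements move at most $n/4$ points, the comparison holds up to a power of $\log n$. Examples show that pairs cannot be replaced by points, that the constant cannot be $1$, and that $n/4$ cannot be replaced by $n/2$.

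\begin{flushleft}
\textbf{Keywords:} Spectral gap; Cayley graph; Symmetric group; Kozma--Puder conjecture.
\end{flushleft}
\textbf{AMS Classification:} 05C50, 20B30, 60B15

\section{Introduction}\label{s-1}

Write $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$ for the adjacency eigenvalues of a graph $G$. When $G$ is regular, its \emph{spectral gap} $\lambda_1(G)-\lambda_2(G)$ governs its expansion and the convergence of its random walk \cite{HLW}. Given a finite group $\Gamma$ and an inverse-closed subset $T$, the \emph{Cayley graph} $\Cay(\Gamma,T)$ joins each $g\in\Gamma$ to $\tau g$ for all $\tau\in T$. It is \emph{normal} if $T$ is a union of conjugacy classes.

Let $S_n$ act on $[n]=\{1,\ldots,n\}$. For $g\in S_n$, let $\supp(g)$ be the set of points moved by $g$, and put $|g|=|\supp(g)|$. Aldous conjectured that if $T$ consists of transpositions, then $\Cay(S_n,T)$ has the same spectral gap as the $n$-vertex graph describing the action of $T$ on $[n]$. Caputo, Liggett and Richthammer \cite{CLR} proved this in 2010.

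Much work has since gone into other generators. Huang, Huang and Cioab\u a \cite{HHC} obtained the same equality for $41$ of the $56$ families of connected normal Cayley graphs with $|\tau|\leq5$ for all $\tau\in T$. They asked for which Cayley graphs it holds in general \cite[Section 5]{HHC}. The normal case is now largely understood through character theory, by the work of Parzanchevski and Puder \cite{PP}, Li, Xia and Zhou \cite{LXZ1}, and Lv and Zhou \cite{LZ}. Without normality, the known results concern generators of a special shape, such as reversals \cite{Cesi,CT}, certain sets of cycles \cite{LXZ2}, the generators of a full-flag Johnson graph \cite{GZ}, and certain block shuffles \cite{AKP}.

There is also a conjecture for arbitrary generators. A \emph{weight function} is a map $\mu:S_n\to[0,\infty)$ with $\mu(g)=\mu(g^{-1})$, for instance the indicator of $T$. Its Laplacian is $L=\sum_g\mu(g)(e-g)\in\R S_n$. For a partition $\zeta$ of $n$, let $\eps_\zeta$ be the least eigenvalue of $L$ in the irreducible representation indexed by $\zeta$. Put $K(\zeta)=n-\max\{\zeta_1,\zeta_1'\}$, where $\zeta'$ is the conjugate partition, and define
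$$
\gamma=\min\{\eps_\zeta:\zeta\neq(n),(1^n)\},\qquad
\gamma_k=\min\{\eps_\zeta:1\leq n-\zeta_1\leq k\}.
$$
If $T$ generates $A_n$, the spectral gap of $\Cay(A_n,T)$ is $\gamma$. If $T$ generates $S_n$, that of $\Cay(S_n,T)$ is $\min\{\gamma,2|T\setminus A_n|\}$. The number $\gamma_k$ is the spectral gap of the Schreier graph on the set $[n]_k$ of $k$-tuples of distinct points. In particular $\gamma\leq\gamma_2\leq\gamma_1$ for $n\geq4$.

\begin{conj}[Kozma and Puder, see {\cite[Conjecture 1.11]{PP}}]\label{KP}
There are $k$ and $c>0$ such that $\gamma\geq c\min\{\eps_\zeta:1\leq K(\zeta)\leq k\}$ for all large $n$ and all weight functions on $S_n$.
\end{conj}

Parzanchevski and Puder \cite{PP} proved this for conjugation-invariant weights, and showed that $c=1$ fails for every $k$. For an arbitrary generating set containing an element of small support, the diameter bounds of \cite{BBS,BGHHSS} give a gap of at least $n^{-O(1)}$, but do not determine its order. To our knowledge, Conjecture \ref{KP} was open even for general sets of permutations of bounded support.

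In this paper we prove that, for every fixed $\eta>0$ and all large $n$,
$$
\begin{aligned}
c(\eta)\,\gamma_2&\leq\gamma\leq\gamma_2&&\mbox{if $|g|\leq n^{1-\eta}$ whenever $\mu(g)>0$,}\\
(\log n)^{-C}\gamma_2&\leq\gamma\leq\gamma_2&&\mbox{if $|g|\leq n/4$ whenever $\mu(g)>0$,}
\end{aligned}
$$
where $c(\eta)>0$ and $C$ is absolute (see Theorems \ref{main} and \ref{polylog}). The first line establishes Conjecture \ref{KP} for all generators of support at most $n^{1-\eta}$, with $k=2$. Thus the order of the spectral gap of a graph on $n!$ vertices can be read from a graph on $n(n-1)$ vertices. Both theorems also allow additional generators of any support. They are spectral versions of Bochert's theorem \cite{Bochert} that, in a $2$-transitive group not containing $A_n$, every nonidentity element moves at least about $n/4$ points. We do not settle Conjecture \ref{KP} for unrestricted supports.

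The proofs start from an eigenvector $v$ whose eigenvalue is much smaller than $\gamma_2$. Following Bochert, Babai, Beals and Seress \cite{BBS}, and Helfgott, Seress and Zuk \cite{HSZ}, we shrink supports by taking commutators with random conjugates. If one insists that the resulting permutations almost fix $v$, powers of $\log n$ are lost, as in the Solovay--Kitaev method for compact groups (compare \cite{Varju}). This gives Theorem \ref{polylog}. For Theorem \ref{main} we ask only that they have a correlation with $v$ of at least a small negative power of $n$. A differencing argument in the spirit of Weyl shows that this property survives commutation (Lemma \ref{diff}). Two further estimates show that it is impossible at a suitable support size (Lemmas \ref{middle} and \ref{large}).

\section{Main tools}\label{s-2}

Throughout, $n$ is large and $\mu$ is a weight function. Permutations act on the left, $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$.

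Fix $\zeta\neq(n),(1^n)$, and write $\eps=\eps_\zeta$, $K=K(\zeta)$ and $q=K/n$. Let $U$ be the permutation representation on $\R^{[n]_K}$, with its standard inner product. One of $\zeta,\zeta'$ has first part $n-K$. By Young's rule \cite{Sagan}, the corresponding irreducible representation occurs in $\R^{[n]_K}$ but not in $\R^{[n]_{K-1}}$. We therefore realize $\zeta$ inside $\pi=\chi U$, where $\chi$ is the trivial or the sign character, and fix a unit vector $v$ in this copy with $\pi(L)v=\eps v$.

Extend $v$ by zero to $[n]^K$. Let $v^j_x$ be the function of $K-1$ variables obtained from $v$ by setting the $j$-th coordinate equal to $x$. Summation over a coordinate is an equivariant map to $\R^{[n]_{K-1}}$, so
\begin{equation}\label{harm}
\sum_{x\in[n]}v^j_x=0\qquad(1\leq j\leq K).
\end{equation}
Define
$$
\ell(g)=\|\pi(g)v-v\|,\qquad \varphi(g)=\langle v,\pi(g)v\rangle=1-\tfrac12\ell(g)^2.
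$$
Then $\ell(g^{-1})=\ell(g)$, and
\begin{equation}\label{ell}
\ell(gh)\leq\ell(g)+\ell(h),\qquad|\varphi(a^g)-\varphi(a)|\leq2\ell(g),\qquad\sum_g\mu(g)\ell(g)^2=2\eps.
\end{equation}

Call a random permutation $\sigma$ \emph{$k$-uniform} if $\sigma^{-1}$ has the same law as $\sigma$, and $\PP(\sigma\bx=\by)$ is within $n^{-20}$ of $1/|[n]_j|$ for all $j\leq k$ and $\bx,\by\in[n]_j$.

\begin{lem}\label{mix}
Let $k\in\{2,6\}$, suppose that $\gamma_k>0$, and put $\Lambda=n^{40\eps/\gamma_k}$. There is a $k$-uniform $\sigma$ for which the following hold.
\begin{enumerate}[(i)]
\item $\E\,\ell(\sigma)^2\leq\log\Lambda$.
\item $\|Bv\|^2\leq\Lambda\,\E\|B\pi(\sigma)v\|^2$ for every linear operator $B$ on $\R^{[n]_K}$.
\item For all points $x,y$ and distinct coordinates $i,j$,
$$\sum_{\bx:\,x_i=x}v(\bx)^2\leq\frac{2\Lambda}n,\qquad\sum_{\bx:\,x_i=x,\ x_j=y}v(\bx)^2\leq\frac{2\Lambda}{n^2}.$$
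\end{enumerate}
\end{lem}
\begin{proof}
Put $t=20\log n/\gamma_k$, so that $\Lambda=e^{2\eps t}$. The coefficients of $\exp(-tL)$ form a symmetric probability measure on $S_n$. Let $\sigma$ have this law. For $j\leq k$, the operator $\exp(-tL)$ has norm at most $n^{-20}$ on functions of sum zero on $[n]_j$, so $\sigma$ is $k$-uniform. Since $\E\pi(\sigma)v=e^{-\eps t}v$, we have $\E\,\ell(\sigma)^2=2(1-e^{-\eps t})\leq2\eps t$, and (ii) follows from Jensen's inequality. For (iii), apply (ii) to the projection onto the tuples in question.
\end{proof}

\begin{lem}\label{one}
Let $\Lambda$ be as in Lemma \ref{mix}. If $\chi(g)=1$ and $Y\subseteq\supp(g)$, then
$$
\ell(g)^2\geq\sum_{j=1}^K\max\Big\{0,\ \sum_{x\in Y}\Big(\|v^j_x-v^j_{g^{-1}x}\|^2-\frac{8\Lambda K|g|}{n^2}\Big)\Big\}.
$$
\end{lem}
\begin{proof}
Fix $j$ and $x\in Y$. If the other $K-1$ coordinates avoid $\supp(g)$, then the value of $v^j_{g^{-1}x}-v^j_x$ equals the value of $\pi(g)v-v$ at the tuple with $x$ inserted in position $j$. Different pairs $(j,x)$ use different tuples. By Lemma \ref{mix}(iii), the remaining values contribute at most $4K|g|\cdot2\Lambda/n^2$ to $\|v^j_x-v^j_{g^{-1}x}\|^2$.
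\end{proof}

Suppose that $\sigma$ is $2$-uniform, $S,Y\subseteq[n]$ and $x\neq y$. Then
\begin{equation}\label{pair}
\PP(x\in\sigma S)\leq(1+o(1))\frac{|S|}n,\qquad\PP(x,y\in\sigma S)\leq(1+o(1))\frac{|S|^2}{n^2},
\end{equation}
and
\begin{equation}\label{var}
\E\Big(|\sigma S\cap Y|-\frac{|S||Y|}n\Big)^2\leq\frac{2|S||Y|}n.
\end{equation}
Indeed, for a uniform permutation the left side of (\ref{var}) is a hypergeometric variance, which is at most $|S||Y|/n$. Passing to $\sigma$ changes it by at most $n^{-15}$, and the case of an empty set is trivial. The first part of the next lemma is the classical observation behind Bochert's theorem.

\begin{lem}\label{comm}
For $a,b\in S_n$, let $\Omega(a,b)=\supp(a)\cap\supp(b)$ and $\Omega'(a,b)=\{x\in\Omega(a,b):ax\in\supp(b)\}$.
\begin{enumerate}[(i)]
\item $|\Omega(a,b)|-|\Omega'(a,b)|\leq|[a,b]|\leq3|\Omega(a,b)|$. If $\Omega(a,b)=\{x\}$, then $[a,b]$ is a $3$-cycle on $\{x,a^{-1}x,b^{-1}x\}$.
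\item If $\sigma$ is $2$-uniform and $\omega=|a||b|/n$, then
$$\E(|\Omega(a^\sigma,b)|-\omega)^2\leq2\omega,\qquad\E|\Omega'(a^\sigma,b)|\leq(1+o(1))\,\omega|b|/n.$$
\end{enumerate}
\end{lem}
\begin{proof}
The commutator moves $x$ exactly when $abx\neq bax$. If $x\in\Omega\setminus\Omega'$, then $bax=ax\neq abx$. If none of $x,ax,bx$ is in $\Omega$, then $abx=bax$. This gives the two bounds. When $\Omega=\{x\}$, we have $\Omega'=\emptyset$, so $[a,b]$ is a nonidentity even permutation supported in $\{x,a^{-1}x,b^{-1}x\}$. Part (ii) follows from (\ref{var}) and (\ref{pair}), because $|\Omega'(a^\sigma,b)|$ counts the $x\in\supp(a)$ with $x,ax\in\sigma\,\supp(b)$.
\end{proof}

We need just one character value.

\begin{lem}\label{char}
The normalized character $r$ of $\zeta$ at a $3$-cycle satisfies $1-r\geq q^2$.
\end{lem}
\begin{proof}
The sum of the squares of the Jucys--Murphy elements is $\binom n2e$ plus the sum of all $3$-cycles. Hence $\frac13n(n-1)(n-2)r+\binom n2$ is the sum of the squared contents of the boxes of $\zeta$ (see \cite{OV}). For the partition $(n)$ these contents are $0,\ldots,n-1$. In a standard tableau of shape $\zeta$, the box containing $j+1$ has content of absolute value at most $\min\{j,m\}$, where $m=n-K-1$. Therefore
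$$
\tfrac13n(n-1)(n-2)(1-r)\geq\sum_{i=1}^K\big((m+i)^2-m^2\big)\geq mK^2+\tfrac13K^3\geq\tfrac13K^2(n-1).\qedhere
$$
\end{proof}

The generators of small support enter through the following parameter. Let $d_s$ be the largest number $d$ such that at least $n/10$ points $x$ satisfy
$$
\sum_{g:\ |g|\leq s,\ gx\neq x}\mu(g)\geq d.
$$
Testing $\gamma_1$ on the indicator of a point gives
\begin{equation}\label{ds}
d_s\geq(1-1/n)\gamma_1\geq\gamma_2/2\qquad\mbox{if $|g|\leq s$ whenever $\mu(g)>0$.}
\end{equation}

\begin{lem}\label{greedy}
Suppose that $d_s>0$ and $\eps\leq\alpha d_s$. There are $g_1,\ldots,g_l$ with $|g_i|\leq s$ such that the sets $N_i=\supp(g_i)\setminus\bigcup_{j<i}\supp(g_j)$ are nonempty, their union $N$ has at least $n/20$ points, and $\ell(g_i)^2\leq40\alpha|N_i|/n$ for all $i$.
\end{lem}
\begin{proof}
Choose the $g_i$ in turn. While the union $Y$ of the chosen supports has fewer than $n/20$ points, we have $\sum_{|g|\leq s}\mu(g)|\supp(g)\setminus Y|\geq d_sn/20$. Comparing with the last identity in (\ref{ell}), we find $g$ with $|g|\leq s$, $\supp(g)\not\subseteq Y$ and $\ell(g)^2\leq40\alpha|\supp(g)\setminus Y|/n$.
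\end{proof}

For $x\in N_i$ we write $z(x)=g_i^{-1}x$, so that $z(x)\neq x$. The next lemma uses random subproducts, as in \cite{BCFLS}. Its first estimate is a form of the quantum union bound \cite{Gao}.

\begin{lem}\label{sub}
In the setting of Lemma \ref{greedy}, let $0<m\leq n/20$. There are an integer $M\in[m,m+s]$ and a random permutation $h$, supported in a fixed set of $M$ points, such that
\begin{enumerate}[(i)]
\item $\E\,\ell(h)^2\leq40\alpha M/n$;
\item $\E|f^{-1}h|\geq M/2$ and $\PP(|f^{-1}h|<M/4)\leq4s/M$ for every $f\in S_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the least $j$ with $M=|N_1|+\cdots+|N_j|\geq m$. Put $h=g_j^{\xi_j}\cdots g_1^{\xi_1}$, where the $\xi_i$ are independent and equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$.

The operators $Y_i=I-\E\pi(g_i^{\xi_i})$ are symmetric, with $0\leq Y_i\leq I$ and $\langle v,Y_iv\rangle=\ell(g_i)^2/4$. Put $w_0=v$, $w_i=(I-Y_i)w_{i-1}$ and $\beta=1-\langle v,w_j\rangle=\frac12\E\,\ell(h)^2$. Since $Y_i\leq I-(I-Y_i)^2$,
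$$
\sum_{i\leq j}\langle w_{i-1},Y_iw_{i-1}\rangle\leq1-\|w_j\|^2\leq1-(1-\beta)^2\leq2\beta.
$$
As $\beta=\sum_{i\leq j}\langle v,Y_iw_{i-1}\rangle$, the Cauchy--Schwarz inequality gives $\beta^2\leq2\beta\sum_{i\leq j}\ell(g_i)^2/4$. This proves (i).

For $x\in N_i$, the point $hx$ depends only on $\xi_i,\ldots,\xi_j$. Given $\xi_{i+1},\ldots,\xi_j$, its value for $\xi_i=0$ differs from its values for $\xi_i=\pm1$. Thus $Z_i=|\{x\in N_i:hx\neq fx\}|$ has conditional mean at least $|N_i|/2$. The differences between the $Z_i$ and these conditional means are orthogonal, and their sum has variance at most $\sum_{i\leq j}|N_i|^2/4\leq sM/4$. Since $|f^{-1}h|\geq\sum_iZ_i$, Chebyshev's inequality gives (ii).
\end{proof}

\section{Generators of small support}\label{s-3}

In this section we fix $\eta\in(0,1)$, put
$$
\delta=n^{-\eta},\qquad s=\delta n,\qquad\gamma_*=\min\{\gamma_2,d_s\},
$$
and assume that $\gamma_*>0$ and that $n$ is large in terms of $\eta$. We write $x\ll y$ for $x=O(y)$, and $x\asymp y$ if $x\ll y\ll x$. The implied constants may depend on $\eta$ only.

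Small values of $K$ can be handled directly.

\begin{lem}\label{low}
If $K\leq n^{\eta/2}$, then $\eps\geq10^{-5}\eta\gamma_*$. In particular, $\gamma_6\geq10^{-5}\eta\gamma_*$.
\end{lem}
\begin{proof}
Suppose that $\eps\leq\alpha\gamma_*$ with $\alpha=10^{-5}\eta$. Apply Lemma \ref{mix} with $k=2$, and Lemma \ref{greedy}. Then $\Lambda\leq n^{\eta/4}$, so $\Lambda K\delta=o(1)$. Each $\chi(g_i)$ equals $1$, since otherwise the tuples avoiding $\supp(g_i)$ would give $\ell(g_i)^2\geq4(1-2\Lambda K\delta)>1$. Writing $v_x=v_x^1$, we obtain from Lemma \ref{one} that
\begin{equation}\label{lowup}
\sum_{x\in N}\|v_x-v_{z(x)}\|^2\leq40\alpha+8\Lambda K\delta<\frac1{25}.
\end{equation}

Let $V$ be the matrix with rows $v_x$, and let $R=(VV^{\top})^{1/2}$. In the Frobenius norm $\|R\|=1$, and $R\mathbf 1=0$ by (\ref{harm}). Replacing $v$ by $\pi(g)v$ replaces $R$ by $P_gRP_g^{-1}$, where $P_g$ is the permutation matrix of $g$. The Araki--Yamagami inequality \cite{AY} states that
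$$\|(V_1V_1^{\top})^{1/2}-(V_2V_2^{\top})^{1/2}\|^2\leq2\|V_1-V_2\|^2$$
for matrices of equal size. Hence
$$
\frac12\sum_g\mu(g)\|P_gRP_g^{-1}-R\|^2\leq2\eps.
$$
Under conjugation, the $n\times n$ matrices form the representation $\R^{[n]}\oplus\R^{[n]_2}$. Its invariants are spanned by $I$ and the all-ones matrix $J$, and $L\geq\gamma_2$ on their orthogonal complement. Since $R$ is positive semidefinite and orthogonal to $J$, it follows that
$$
R=\kappa(I-J/n)+Z,\qquad\|Z\|^2\leq2\alpha,\qquad\kappa\geq\sqrt{(1-2\alpha)/n}.
$$
For $x\neq y$ we have $\|v_x-v_y\|=\|R(e_x-e_y)\|\geq R_{xx}-R_{xy}=\kappa+Z_{xx}-Z_{xy}$. Therefore
$$
\Big(\sum_{x\in N}\|v_x-v_{z(x)}\|^2\Big)^{1/2}\geq\kappa\sqrt{|N|}-\sqrt2\,\|Z\|\geq\sqrt{\frac{1-2\alpha}{20}}-2\sqrt\alpha>\frac15,
$$
contrary to (\ref{lowup}).
\end{proof}

For the rest of this section assume that $K>n^{\eta/2}$ and $\eps\leq\gamma_*/40$. By Lemma \ref{low}, we may take $\sigma$ and $\Lambda$ from Lemma \ref{mix} with $k=6$. Let $\sigma'$ be an independent copy of $\sigma$. We use Lemmas \ref{greedy} and \ref{sub} with $\alpha=1/40$, so that
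\begin{equation}\label{cheap}
\ell(g_i)^2\leq\delta,\qquad\sum_i\ell(g_i)^2\leq1.
\end{equation}
Define
$$
\Phi(a)=\E|\varphi(a^\sigma)|.
$$
The next two lemmas bound $\Phi(a)$ for all $a$ of a suitable support size. In both proofs we conjugate $a^\sigma$ by many permutations that almost fix $v$, and find cancellation when the results are averaged.

\begin{lem}\label{middle}
If $q\leq n^{-\eta/16}$ and $|a|\asymp n^{\eta/4}/q$, then $\Phi(a)\ll\Lambda n^{-\eta/16}$.
\end{lem}
\begin{proof}
Put $X=q|a|\asymp n^{\eta/4}$. We identify tuples with the standard basis vectors of $\R^{[n]_K}$. Let $Q_x$ be the projection onto the tuples containing $x$, and let $Q_Y=\sum_{x\in Y}Q_x$. By Lemma \ref{mix}(iii), every vector $w$ of the form $\pm U(g)v$ satisfies, for $x\neq y$,
\begin{equation}\label{Q}
\|Q_xw\|^2\leq2\Lambda q,\quad\|Q_xQ_yw\|^2\leq2\Lambda q^2,\quad\|Q_Yw\|^2\leq2\Lambda(q|Y|+q^2|Y|^2).
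\end{equation}
For $x\neq z$, let $E_{x,z}$ replace $z$ by $x$ in each tuple that contains $z$ but not $x$, and send all other tuples to zero. This operator has norm at most $1$. Set
$$
b=a^\sigma,\quad S=\supp(b),\quad W_i=S\cap N_i,\quad W=S\cap N,\quad F=\sum_{x\in W}E_{x,z(x)},
$$
and $w=U(b)^{-1}v$. Thus $|\varphi(b)|=|\langle w,v\rangle|$. We compare $\langle w,Q_Wv\rangle$ with $\langle w,Fv\rangle$, and then estimate both.

\smallskip\noindent\emph{Step 1: conjugation by $g_i$.} Put $u_i=[b,g_i]$ and $v_i'=\pi(g_i)v$. For $x\in W_i$ we have $Q_xU(g_i)=U(g_i)Q_{z(x)}$, and so
$$\langle v_i',U(b)Q_xv_i'\rangle=\langle w,U(u_i)Q_{z(x)}v\rangle.$$
Moreover,
$$
|\langle v,U(b)Q_{W_i}v\rangle-\langle v_i',U(b)Q_{W_i}v_i'\rangle|\leq\ell(g_i)\big(\|Q_{W_i}v\|+\|Q_{W_i}U(b)^{-1}v_i'\|\big).
$$
Sum over $i$, using (\ref{Q}), (\ref{cheap}), the Cauchy--Schwarz inequality and $\sum_iq|W_i|\leq X$. This gives
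\begin{equation}\label{step1}
\Big|\langle w,Q_Wv\rangle-\sum_i\sum_{x\in W_i}\langle w,U(u_i)Q_{z(x)}v\rangle\Big|\ll\sqrt\Lambda\,(\sqrt X+\sqrt\delta X).
\end{equation}

\smallskip\noindent\emph{Step 2: replacing $u_i$ by a single move.} Let $x\in W_i$, $z=z(x)$ and $\Delta_x=U(u_i)Q_z-E_{x,z}$. Since $U(u_i)Q_z=Q_{u_iz}U(u_i)Q_z$ and $E_{x,z}=Q_xE_{x,z}Q_z$, we always have $|\langle w,\Delta_xv\rangle|\leq4\Lambda q$. We use this bound when $bx\in\supp(g_i)$. For $y\neq x$ we have $\PP(bx=y)\leq2|a|/n^2$, so the expected number of such $x\in W$ is at most $2\delta|a|$.

Suppose instead that $bx\notin\supp(g_i)$. Then $u_iz=b^{-1}g_i^{-1}bx=x$, so both $x$ and $z$ belong to $Y=\supp(u_i)$. The operator $\Delta_x$ annihilates every tuple that does not contain $z$, and every tuple that meets $Y$ only in $z$. It maps each remaining tuple into the span of the tuples containing $x$ and another point of $Y$. As $\|\Delta_x\|\leq2$, the second bound in (\ref{Q}) and Lemma \ref{comm}(i) give
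$$
|\langle w,\Delta_xv\rangle|\leq4\Lambda q^2|Y|\leq12\Lambda q^2|S\cap\supp(g_i)|.
$$
By (\ref{pair}), $\E\sum_i|W_i||S\cap\supp(g_i)|\leq2|a|+2\delta|a|^2$. Together with (\ref{step1}), these estimates yield
\begin{equation}\label{step2}
\E|\langle w,Q_Wv\rangle-\langle w,Fv\rangle|\ll\Lambda(\sqrt X+\sqrt\delta X+qX+\delta X^2).
\end{equation}

\smallskip\noindent\emph{Step 3: two second moments.} Fix $W$. Lemma \ref{mix}(ii), with (\ref{var}) applied to the set of entries of each tuple, shows that
\begin{equation}\label{step3}
\|(Q_W-q|W|I)v\|^2\leq2\Lambda X.
\end{equation}
We claim also that
\begin{equation}\label{step4}
\|Fv\|^2\ll\Lambda^2X.
\end{equation}
Let $v'=U(\sigma')v$. Define $f_j$ on $[n]^K$ by $f_j(\by)=v'(y_1,\ldots,z(y_j),\ldots,y_K)$ if $y_j\in W$, and $f_j(\by)=0$ otherwise. Then $Fv'$ is the restriction of $\sum_jf_j$ to $[n]_K$. Hence $\|Fv\|^2\leq\Lambda\,\E\|\sum_jf_j\|^2$ by Lemma \ref{mix}(ii), while $\|f_j\|^2\leq2\Lambda|W|/n$ by Lemma \ref{mix}(iii). For the cross terms, put
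$$H(x_1,x_2,x_3,x_4)=\sum_{\by\in[n]^{K-2}}v(x_1,x_2,\by)\,v(x_3,x_4,\by).$$
Then $|H|\leq2\Lambda/n^2$, and the sum of $H$ over $x_3$ vanishes by (\ref{harm}). With $\tau=\sigma'^{-1}$,
$$
\langle f_1,f_2\rangle=\sum_{x,x'\in W}H(\tau z(x),\tau x',\tau x,\tau z(x')).
$$
For all but at most $2|W|$ pairs $(x,x')$, the point $x$ differs from $z(x)$, $x'$ and $z(x')$. Consider such a pair. If $\tau$ were uniform, then given the images of these at most three points, $\tau x$ would be uniform on their complement. The summand would therefore have mean $O(\Lambda/n^3)$. The same bound holds for our $\tau$, which is $4$-uniform. Thus $|\E\langle f_1,f_2\rangle|\ll\Lambda|W|/n^2$, and likewise for any two distinct coordinates. Summing gives $\|Fv\|^2\ll\Lambda^2(q+q^2)|W|$, which proves (\ref{step4}).

\smallskip
By (\ref{step2})--(\ref{step4}), $\E\big(q|W||\varphi(b)|\big)\ll\Lambda(\sqrt X+\sqrt\delta X+qX+\delta X^2)$. By (\ref{var}), $|W|\geq|a|/40$ with probability $1-O(1/|a|)$. Consequently
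$$
\Phi(a)\ll\Lambda(X^{-1/2}+\sqrt\delta+q+\delta X)+|a|^{-1}\ll\Lambda n^{-\eta/16}.\qedhere
$$
\end{proof}

\begin{lem}\label{large}
If $q>n^{-\eta/16}$ and $|a|\asymp n^{\eta/2}$, then $\Phi(a)\ll\Lambda n^{-\eta/16}$.
\end{lem}
\begin{proof}
The map $z$ may have large fibres, so we first modify it. Let $x\in N_i$. If $x$ is alone in its fibre, put $f_x=g_i$. Otherwise, let $x'\in N_j$ be the successor of $x$ in a fixed cyclic ordering of the fibre, and put $f_x=g_ig_j^{-1}$. The point $y(x)=f_x^{-1}x$ equals $z(x)$ in the first case and $x'$ in the second. Hence $y(x)\neq x$, and the map $y$ is at most two-to-one. Also $|f_x|\leq2s$ and $\ell(f_x)\leq2\sqrt\delta$.

Put $b=a^\sigma$, $S=\supp(b)$ and $W=\{x\in N:S\cap\supp(f_x)=\{x\}\}$. By (\ref{pair}), the expected size of $(S\cap N)\setminus W$ is at most $4\delta|a|^2$. Using (\ref{var}) as well, we get
\begin{equation}\label{Wsize}
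\PP(|W|<|a|/80)\ll|a|^{-1}+\delta|a|\ll n^{-\eta/2}.
\end{equation}
Fix $b$ with $|W|\geq|a|/80$. For $x\in W$, the commutator $u_x=[b,f_x]$ is a $3$-cycle on $\{x,b^{-1}x,y(x)\}$. Each point lies in at most four of these triples. By (\ref{ell}), $|\varphi(bu_x)-\varphi(b)|\leq4\sqrt\delta$. With $r$ as in Lemma \ref{char} and $B=|W|^{-1}\sum_{x\in W}\pi(u_x)-rI$, averaging over $x$ gives
\begin{equation}\label{rB}
(1-r)|\varphi(b)|\leq\|Bv\|+4\sqrt\delta.
\end{equation}

If $|u|\leq6$, then Schur's lemma and $6$-uniformity show that $\E\varphi(u^{\sigma'})$ is within $n^{-14}$ of the normalized character of $\zeta$ at $u$. At a product of two disjoint $3$-cycles this character is $r^2+O(1/n)$. Indeed, its mean at a product of two independent uniform $3$-cycles is $r^2$, and these are disjoint with probability $1-O(1/n)$. Now
$$
\E\|B\pi(\sigma')v\|^2=\frac1{|W|^2}\sum_{x,x'\in W}\E\Big(\varphi\big((u_x^{-1}u_{x'})^{\sigma'}\big)-r\varphi(u_x^{\sigma'})-r\varphi(u_{x'}^{\sigma'})+r^2\Big).
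$$
The summand is $O(1/n)$ if $u_x$ and $u_{x'}$ are disjoint, and there are at most $12|W|$ other pairs. Thus $\|Bv\|^2\ll\Lambda/|W|\ll\Lambda n^{-\eta/2}$ by Lemma \ref{mix}(ii). Since $1-r\geq n^{-\eta/8}$ by Lemma \ref{char}, inequality (\ref{rB}) gives $|\varphi(b)|\ll\Lambda n^{-\eta/8}$. Together with (\ref{Wsize}), this proves the lemma.
\end{proof}

In the other direction, a lower bound on $\Phi$ can be passed to smaller supports at the cost of squaring it.

\begin{lem}\label{diff}
Let $\sqrt\delta\leq p\leq1/20$.
\begin{enumerate}[(i)]
\item There is $a\in S_n$ with $pn/4\leq|a|\leq2pn$ and $1\ll\Lambda(\Phi(a)+p)$.
\item If $|a|\geq p^{-2}$, there is $a'\in S_n$ with $p|a|/8\leq|a'|\leq12p|a|$ and $\Phi(a)^2\ll\Lambda(\Phi(a')+p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h,h'$ be copies of the random permutation in Lemma \ref{sub} with $m=pn$, independent of each other and of $\sigma$. Then $pn\leq M\leq2pn$ and $\E\,\ell(h)^2\leq2p$. With probability at least $1-4\delta/p\geq1-4p$,
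\begin{equation}\label{far}
pn/4\leq|h'^{-1}h|=|hh'^{-1}|\leq2pn.
\end{equation}
Lemma \ref{mix}(ii) with $B=\E\pi(h)$ gives $(1-p)^2\leq\|Bv\|^2\leq\Lambda\,\E\Phi(h'^{-1}h)$. Since $\Phi\leq1$, this proves (i).

For (ii), fix a value $b$ of $a^\sigma$ and take $B=\E_h\pi(b^h)$. Then $B^{\top}B=\E_{h,h'}\pi(u)$, where
$$u=(b^{h'})^{-1}b^h=[b,hh'^{-1}]^{h'}.$$
By (\ref{ell}), $|\varphi(b)|\leq\|Bv\|+2\sqrt{2p}$. By Lemma \ref{mix}(ii), $\|Bv\|^2\leq\Lambda\,\E_{h,h'}\Phi(u)$. Averaging over $b$, we obtain
$$
\Phi(a)^2\leq\E\varphi(b)^2\leq2\Lambda\,\E\Phi(u)+16p.
$$
Condition on $h,h'$ satisfying (\ref{far}), and put $\omega=|a||hh'^{-1}|/n\geq1/(4p)$. By Lemma \ref{comm}(ii), with probability $1-O(p)$ we have $3\omega/4\leq|\Omega(b,hh'^{-1})|\leq2\omega$ and $|\Omega'(b,hh'^{-1})|\leq\omega/4$. On this event $\omega/2\leq|u|\leq6\omega$. So $|u|\in[p|a|/8,12p|a|]$ with probability $1-O(p)$. It remains to choose $a'$ maximizing $\Phi$ among the permutations whose support size is in this interval.
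\end{proof}

\section{The second eigenvalues of Cayley graphs of symmetric and alternating groups}\label{s-4}

The estimates of Section \ref{s-3} combine to give our main theorem.

\begin{thm}\label{main}
For every $\eta\in(0,1)$ there are $c>0$ and $n_0$ such that every weight function on $S_n$ with $n\geq n_0$ satisfies
$$
\gamma\geq c\min\{\gamma_2,d_s\},\qquad\mbox{where }s=n^{1-\eta}.
$$
In particular, if every permutation of positive weight moves at most $n^{1-\eta}$ points, then $\frac c2\gamma_2\leq\gamma\leq\gamma_2$.
\end{thm}
\begin{proof}
We bound $\eps=\eps_\zeta$ for each $\zeta\neq(n),(1^n)$. We may assume that $\gamma_*>0$, that $\eps\leq\gamma_*/40$ and, by Lemma \ref{low}, that $K>n^{\eta/2}$. Put $A=n^{\eta/4}/q$ if $q\leq n^{-\eta/16}$, and $A=n^{\eta/2}$ otherwise. In both cases $n^{\eta/4}\leq A\leq n^{1-\eta/4}$. Let $D=\lceil16/\eta\rceil$ and $p=(A/n)^{1/D}$. Then
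$$
\sqrt\delta\leq n^{-\eta/16}\leq p\leq n^{-\eta/(4D)},\qquad p^{-2}\leq n^{\eta/8}=o(A).
$$
Lemma \ref{diff} therefore provides $a_1,\ldots,a_D$ with $|a_j|\asymp np^j$, such that the numbers $x_j=\Phi(a_j)+p$ satisfy
$$
1\ll\Lambda x_1,\qquad x_j^2\ll\Lambda x_{j+1}\quad(1\leq j<D).
$$
It follows that $1\ll\Lambda^{2^D-1}x_D$. Since $|a_D|\asymp A$, Lemma \ref{middle} or Lemma \ref{large} gives $x_D\ll\Lambda n^{-\eta/(4D)}$. Hence
$$
n^{\eta/(4D)}\ll\Lambda^{2^D}=n^{40\cdot2^D\eps/\gamma_6}.
$$
For large $n$ this forces $\eps\geq\eta\gamma_6/(320D2^D)$, and $\gamma_6\geq10^{-5}\eta\gamma_*$ by Lemma \ref{low}. The last assertion follows from (\ref{ds}).
\end{proof}

The proof gives $c=2^{-O(1/\eta)}$. For supports of linear size we have the following bound.

\begin{thm}\label{polylog}
There are absolute constants $C$ and $n_0$ such that every weight function on $S_n$ with $n\geq n_0$ satisfies
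$$\gamma\geq(\log n)^{-C}\min\{\gamma_2,d_{n/4}\}.$$
\end{thm}
\begin{proof}
Suppose that the minimum is positive and that $\eps\leq\alpha\min\{\gamma_2,d_{n/4}\}$, where $\alpha=(\log n)^{-C}$ and $C\geq2$ is chosen below. Put $\theta=\sqrt{40\alpha\log n}$ and apply Lemma \ref{mix} with $k=2$. Then $\Lambda\leq2$ and $\E\,\ell(\sigma)^2\leq\theta^2$, so $\PP(\ell(\sigma)>2\theta)\leq1/4$.

Apply Lemma \ref{sub} with $s=n/4$ and $m=n/20$. Since $|h|\leq M$ and $\E|h|\geq M/2$, we have $\PP(|h|\geq M/4)\geq1/3$, whereas $\PP(\ell(h)>2\theta)\leq1/4$. Thus some $a_0$ has $n/80\leq|a_0|\leq3n/10$ and $\ell(a_0)\leq2\theta$. We change the support size by two operations.
\begin{enumerate}[(a)]
\item Suppose that $|a|\leq3n/10$ and $\omega=|a|^2/n\geq10^6$. By Lemma \ref{comm}(ii), $|\Omega(a^\sigma,a)|$ differs from $\omega$ by more than $\omega/30$ with probability at most $0.01$, and $|\Omega'(a^\sigma,a)|>0.6\omega$ with probability at most $0.51$. So for some value of $\sigma$ with $\ell(\sigma)\leq2\theta$, the element $a'=[a^\sigma,a]$ satisfies $\omega/3\leq|a'|\leq3.1\omega\leq0.93|a|$.
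\item Suppose that $0<|a|\leq n/50$. Then $|\Omega(a^\sigma,a)|>|a|/4$ with probability at most $0.1$. A product of two permutations moves every point moved by exactly one of them. So for some value of $\sigma$ with $\ell(\sigma)\leq2\theta$, the element $a'=aa^\sigma$ satisfies $3|a|/2\leq|a'|\leq2|a|$.
\end{enumerate}
In both cases $a'$ is even and $\ell(a')+3\theta\leq4(\ell(a)+3\theta)$.

Say that $m$ is \emph{reached} when these operations lead from $a_0$ to an even $a$ with $m\leq|a|\leq2m$. Every $m\in[n/400,n/50]$ is reached in $O(1)$ steps: use (a) until the support size is at most $n/400$, and then use (b). If $10^8\leq m<n/400$, put $m'=\sqrt{mn}/4\in[m,n/80]$. Once $m'$ is reached, one use of (a) gives a support size in $[m/48,m]$, and then $O(1)$ uses of (b) reach $m$. Since $n/(16m')=\sqrt{n/(16m)}$, every $m\in[10^8,n/50]$ is reached in $O(\log\log n)$ steps. The resulting element has $\ell(a)\leq(\log n)^{C_0}\theta$, where $C_0\geq1$ is absolute. Take $C=2C_0+5$. Then $\ell(a)=o(1)$ and $\theta\log n=o(1)$.

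Suppose first that $q\leq10^{-10}$. Choose such an $a$ for $m=1/(100q)$, so that $X=q|a|\in[1/100,1/50]$. Then $\E\,\ell(a^\sigma)^2=o(1)$. By (\ref{harm}), the mean of $\|v^j_x-v^j_y\|^2$ over distinct $x,y$ is $2/(n-1)$. Lemma \ref{one} and $2$-uniformity now give
$$\E\,\ell(a^\sigma)^2\geq2X-16X^2\geq1/100,$$
a contradiction.

Suppose next that $q>10^{-10}$. Choose elements $a$ and $b$ as above for $m=10^8$ and $m=10^{-10}n$, respectively. Then $\omega=|a||b|/n\in[0.01,0.04]$, and $Z=|\Omega(a^\sigma,b)|$ satisfies
$$\PP(Z=1)\geq\E Z-\E Z(Z-1)\geq\omega-\omega^2-o(1).$$
Also $\ell(\sigma)\leq\theta\log n$ with probability $1-o(1)$. By Lemma \ref{comm}(i), there is a $3$-cycle $u$ with $\ell(u)=o(1)$. Call $(x,y)\in[n]_2$ \emph{good} if $u^gx=y$ for some $g$ with $\ell(g)\leq\theta\log n$. By $2$-uniformity, all but $o(n^2)$ pairs are good. If $(x,y)$ and $(x,y')$ are distinct good pairs, the corresponding $3$-cycles share a point, and hence generate the alternating group on the union of their supports. This group has order at most $60$ and contains the $3$-cycle $(x,y,y')$, so $\ell((x,y,y'))=o(1)$. Therefore the mean of $\ell^2$ over all $3$-cycles is $o(1)$. But this mean is $2(1-r)\geq2q^2$ by Lemma \ref{char}, again a contradiction.
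\end{proof}

For unweighted Cayley graphs the two theorems take the following form.

\begin{cor}\label{cayley}
Let $T$ be an inverse-closed generating set of $\Gamma\in\{A_n,S_n\}$, and let $G=\Cay(\Gamma,T)$. Put $\beta=\gamma_2$ if $\Gamma=A_n$, and $\beta=\min\{\gamma_2,2|T\setminus A_n|\}$ if $\Gamma=S_n$. For fixed $\eta\in(0,1)$ and large $n$, the following hold with a constant $c(\eta)>0$ and an absolute constant $C$.
\begin{enumerate}[(i)]
\item If $\max_{\tau\in T}|\tau|\leq n^{1-\eta}$, then $c(\eta)\beta\leq|T|-\lambda_2(G)\leq\beta$.
\item If $\max_{\tau\in T}|\tau|\leq n/4$, then $(\log n)^{-C}\beta\leq|T|-\lambda_2(G)\leq\beta$.
\item If some $\tau\in T$ has $n/10\leq|\tau|\leq n/4$, then $|T|-\lambda_2(G)\geq(\log n)^{-C}\min\{\gamma_2,1\}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i) and (ii), combine the theorems with (\ref{ds}). In (iii) we have $d_{n/4}\geq1$.
\end{proof}

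Three examples show the limits of these statements.

\begin{exam}\label{ex1}
Pairs cannot be replaced by points. Let $n\geq4$ be even. Let $T$ consist of $(2,3)$, the transpositions $(2i-1,2i)$, and the products $(2i-1,2j-1)(2i,2j)$ with $i<j$. Then $T$ generates $S_n$. Its Schreier graph on points contains $K_2\square K_{n/2}$, so $\gamma_1\geq2$. The set of the $n$ ordered pairs $(2i-1,2i)$ and $(2i,2i-1)$ is preserved by every generator except $(2,3)$, which moves four pairs out of it. Hence $\gamma\leq\gamma_2=O(1/n)$.
\end{exam}

\begin{exam}\label{ex2}
The equality $\gamma=\gamma_2$ can fail for bounded supports. Let $n\geq9$ be divisible by $3$, and let $\Theta$ be the stabilizer of the partition of $[n]$ into consecutive blocks of size three. Give weight $t$ to the elements of $\Theta$ moving at most six points; these generate $\Theta$. Give weight $1$ to $\tau=(2,4)(3,7)(6,8)$. For $k=2,3$, exactly $2n$ tuples in $[n]_k$ lie within a block, and $\tau$ moves $18$ of them out of this set. The centred indicator of the set has Rayleigh quotient
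$$\rho_k=\frac{9}{n\,(1-2n/|[n]_k|)}.$$
As $\Theta$ has only two orbits on $[n]_2$, we have $\gamma_2\to\rho_2$ as $t\to\infty$. Since $\gamma\leq\gamma_3\leq\rho_3<\rho_2$, it follows that $\gamma<\gamma_2$ for large $t$.
\end{exam}

\begin{exam}\label{ex3}
In Theorem \ref{polylog}, $n/4$ cannot be replaced by $n/2$. Let $n=2^m\geq8$. The group $\mathrm{AGL}(m,2)$ is generated by the affine transvections, each of which moves $n/2$ points. It is $2$-transitive and does not contain $A_n$. Giving these transvections weight $1$, we get $\min\{\gamma_2,d_{n/2}\}>0$ and $\gamma=0$.
\end{exam}

\section{Further research}\label{s-5}

For generators moving at most $n^{1-\eta}$ points, Corollary \ref{cayley} answers the question of \cite{HHC} up to a constant factor: the spectral gap has the order of $\gamma_1$ exactly when the gaps coming from pairs and, for $S_n$, from the sign have at least that order. Example \ref{ex2} excludes the exact formula $\gamma=\gamma_2$, but it exhibits a relative discrepancy of only $O(1/n)$.

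\begin{prob}
For fixed $\eta>0$, is $\gamma=(1-o(1))\gamma_2$ for all weight functions supported on permutations moving at most $n^{1-\eta}$ points?
\end{prob}

The proof of Theorem \ref{main} uses a bounded number of differencing steps, each shrinking supports by a power of $n$. This is no longer possible when the generators move a positive proportion of the points.

\begin{prob}
Can the factor $(\log n)^{-C}$ in Theorem \ref{polylog} be replaced by a positive constant?
\end{prob}

A positive answer would show that a generating set of bounded size gives an expander Cayley graph as soon as it expands on pairs and contains one element moving between $n/10$ and $n/4$ points. By Example \ref{ex3}, the remaining cases of Conjecture \ref{KP} require more than the action on pairs.

\end{document}
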